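\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\mbar}{{\overline{M}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\operatorname{vir}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pt}{\mathsf{p}}

\title[Descendent reconstruction]
{Descendent reconstruction, elliptic surfaces, and Hecke relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

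\begin{document}

\begin{abstract}
In genus zero and one, gravitational descendents are given by universal
formulas in the primary Gromov--Witten invariants. We prove two negative
results \emph{in genus two and higher}:
\begin{enumerate}
\item There is no such formula in genus two, even if the primary invariants of
all genera may be used. This answers a question of Belorousski and
Pandharipande.
\item The known reduction of genus $g$ invariants to those with at most $g-1$
cotangent classes is optimal for every $g \ge 2$.
\end{enumerate}
The proof compares two twistings of the Gromov--Witten theory of a single
elliptic surface by characters of its second homology group.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Coupling to gravity}

The Gromov--Witten invariants of a smooth complex projective variety $X$ are
the integrals
\[
 \la \tau_{a_1}(\gamma_1) \cdots \tau_{a_n}(\gamma_n) \ra_{g,\beta}
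 := \int_{[\mbar_{g,n}(X,\beta)]^{\vir}}
 \prod_{j=1}^n \psi_j^{a_j} \ev_j^*(\gamma_j).
\]
We call $\sum a_j$ the \emph{level} of the invariant. The invariants of level
zero, or \emph{primary} invariants, are the virtual counts of curves meeting
given cycles. The others, the gravitational \emph{descendents}, are the ones
needed for integrable hierarchies and for the Virasoro constraints.

In genus zero and one the descendents carry no new information. The class
$\psi_1$ is a combination of boundary divisors on $\mbar_{0,n}$ and on
$\mbar_{1,n}$, and the resulting topological recursion relations of E.~Witten
\cite{Wi} lower the level until it is zero. These formulas are the same for all
targets. In higher genus $\psi_1$ is no longer a boundary class.
Kontsevich--Manin \cite{KM} showed that the descendents can still be recovered
from the Gromov--Witten \emph{classes} in $H^*(\mbar_{g,n})$, but the primary
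invariants are only the degrees of these classes.

\subsection{The reconstruction problem in genus two}

E.~Getzler \cite{Ge} reduced all genus two invariants to those of level at most
one. In 1998 P.~Belorousski and R.~Pandharipande \cite{BP} found a further
relation, on $\mbar_{2,3}$, which involves the invariants of level one. They
had hoped that it would eliminate these invariants for every target, but their
attempts were defeated by coincidences among its coefficients. They left open
whether a better use of their relation, or a new relation, would succeed
\cite[Section~3.1]{BP}.

\begin{question*}
Is there a universal reconstruction of the genus two descendents from the
primary invariants?
\end{question*}

The later results known to us are positive ones for special targets. When the
quantum cohomology is semisimple, the genus two potential was found by X.~Liu
\cite{Li}, and all genera are determined by genus zero according to the theorem
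of Givental--Teleman \cite{Gi, Te}. T.~Wennink \cite{We} has proved
reconstruction theorems in genus two under restrictions on $H^*(X)$.

In the other direction, an abstract cohomological field theory can often be
altered in one genus by a class which vanishes on the boundary, as in the work
of Pandharipande--Zvonkine \cite{PZ}. The altered theory need not come from a
variety. Such examples therefore say nothing about formulas which, like the
Virasoro constraints, use more of the geometry of $X$ than the axioms record.

\subsection{Higher genus}

By theorems of E.~Ionel \cite{Io} and Faber--Pandharipande \cite{FP}, refined
by Clader--Janda--Wang--Zakharov \cite{CJWZ}, every monomial of degree at least
$g$ in the $\psi$ classes on $\mbar_{g,n}$, $g \ge 1$, is a combination of
boundary strata decorated with $\psi$ classes. Hence the genus $g$ theory of
any target reduces to lower genus and to the genus $g$ invariants of level at
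most $g-1$. The Question is the first case of the problem of deciding whether
the level can be lowered further.

\subsection{Main results}

A \emph{correlator} is the series $\sum_\beta \la \cdots \ra_{g,\beta} Q^\beta$,
with $\beta \in H_2(X,\zz)$. We say that one correlator is
\emph{reconstructible} from others if it can be obtained from them by linear
combinations, products, limits, and multiplication of the coefficient of
$Q^\beta$ by an arbitrary function of the numerical class of $\beta$. (See
Section~\ref{s:twist}.) The topological recursion relations are formulas of
this kind. We do not ask that a formula come from a relation on $\mbar_{g,n}$,
and its constants may depend on $X$ in any way.

Given a character $\chi : H_2(X,\zz) \to \cc^*$, that is, a flat $B$-field, the
\emph{twisted} correlator $\la \cdots \ra_g^{\chi}$ is obtained by giving the
class $\beta$ the weight $\chi(\beta)$ and then identifying classes which
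differ by torsion. Below, $\omega$ denotes an ample class.

\begin{main}
\
\begin{enumerate}
\item There are a smooth projective surface $S$ and two characters $\chi_\pm$
of $H_2(S,\zz)$ for which the twisted primary correlators agree in every genus,
while
\begin{equation} \label{e:differ}
 \la \tau_{g-1}(\omega) \ra_g^{\chi_+} \ne
 \la \tau_{g-1}(\omega) \ra_g^{\chi_-}
\end{equation}
for every $g \ge 2$.

\item Let $N \ge g \ge 2$. There are a smooth projective surface $S$ and two
characters $\chi_\pm$ for which \eqref{e:differ} holds, while the following
twisted correlators agree:
\begin{itemize}
\item the primary correlators of every genus;
\item the correlators of genus $h$ and level at most $h-2$, for every $h$;
\item all correlators of genus $h \le N$, $h \ne g$.
\end{itemize}
\end{enumerate}
\end{main}

The next statement concerns the ordinary, untwisted theory.

\begin{corollary*}
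For every $g \ge 2$ there is a smooth projective surface for which
$\la \tau_{g-1}(\omega) \ra_g$ is not reconstructible from the primary
correlators of all genera, the correlators of genus less than $g$, and the
genus $g$ correlators of level less than $g-1$, taken together.
\end{corollary*}

Thus no universal formula exists in genus two, and the bound $g-1$ is sharp in
every genus. The Main Theorem also excludes formulas involving fractions,
algebraic functions or anything else, provided that they apply to the twisted
theories.

Here is the idea of the proof. Our surfaces are elliptic surfaces with multiple
fibers. Each multiple fiber contributes a quasimodular form to each correlator,
and a character multiplies the variable of this form by a root of unity. Sums
over suitable collections of fibers therefore act as Hecke operators. In
positive degree the primary invariants see only the Eisenstein series of weight
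two, whereas $\la \tau_{g-1}(\omega) \ra_g$ sees the one of weight $2g$. It
remains to find a Hecke relation which holds for the first and fails for the
second. Part (1) needs only five multiple fibers.

\begin{remark*}
1. We do not produce two varieties whose untwisted primary invariants agree in
every class of $H_2(X,\zz)$ and whose descendents differ, and we do not know
whether such a pair exists. On our surfaces the descendents can be recovered
from the genus one numbers by a M\"obius inversion along
$\beta \mapsto d\beta$, an operation which does not commute with twisting. We
check in Section~\ref{s:axioms} that relations on $\mbar_{g,n}$ do not
determine the descendents even when all classes in $H_2(X,\zz)$ are kept apart.

2. The primary invariants of multiple fibers were computed by Lee--Parker
\cite{LP} and J.~Lee \cite{Le}. Theorem~\ref{t:surface} extends their formula
to all genera for the surfaces used here. Aspinwall--Morrison \cite{AM}
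observed, for a Calabi--Yau threefold, that different theories on one target
may have the same genus zero couplings.
\end{remark*}

\section{Review of Gromov--Witten theory}

We use the following notation.
\begin{enumerate}
\item[(i)] Cohomology has complex coefficients unless others are indicated, and
$\deg$ is the real degree. Odd classes are allowed as insertions.

\item[(ii)] $\Omega^X_{h,\beta}(\gamma_1,\ldots,\gamma_n) \in H^*(\mbar_{h,n})$
is the Gromov--Witten class, the push-forward of
$\prod \ev_j^*(\gamma_j) \cap [\mbar_{h,n}(X,\beta)]^{\vir}$.

\item[(iii)] $[\beta]$ is the \emph{numerical class} of $\beta$, its image in
$H_2(X,\zz)/\text{torsion}$.

\item[(iv)] $\Lambda$ is the Novikov ring of formal sums $\sum c_\beta Q^\beta$
over the effective classes, with $c_\beta \in \cc$. It is complete for the
filtration by $\omega \cdot \beta$.

\item[(v)] $\la \cdots \ra_h := \sum_\beta \la \cdots \ra_{h,\beta} Q^\beta
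\in \Lambda$.
\end{enumerate}
If $X$ contains no rational curve and $h, n \ge 1$, the domain of every stable
map is a stable curve. The descendents are then the integrals of $\psi$ classes
against $\Omega^X_{h,\beta}$. This applies to all targets used below.

\subsection{Twisting by characters} \label{s:twist}

\begin{definition*}
Let $\CC \subset \Lambda$. An element of $\Lambda$ is \emph{reconstructible}
from $\CC$ if it lies in the smallest closed $\cc$-subalgebra which contains
$\CC$ and is stable under the operators
\begin{equation} \label{e:weight}
 \sum c_\beta Q^\beta \longmapsto \sum w([\beta]) \, c_\beta Q^\beta
\end{equation}
for all complex valued functions $w$.
\end{definition*}

For a character $\chi$ of $H_2(X,\zz)$ and $y = \sum c_\beta Q^\beta$, put
\[
 y^\chi := \sum \chi(\beta) \, c_\beta \, Q^{[\beta]} .
\]

\begin{mainlemma}
If $y^{\chi_+} = y^{\chi_-}$ for all $y \in \CC$, then the same equation holds
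for every $y$ which is reconstructible from $\CC$.
\end{mainlemma}

\begin{proof}
The two maps $y \mapsto y^{\chi_\pm}$ are continuous homomorphisms of
$\cc$-algebras, and they commute with \eqref{e:weight}. So the set on which
they agree is a closed subalgebra stable under \eqref{e:weight}.
\end{proof}

In particular, the Corollary follows from part (2) of the Main Theorem.

\subsection{The elliptic curve}

Let $E = \cc/(\zz + \zz \sqrt{-1})$, with coordinate $z = x + y \sqrt{-1}$. A
basis of $H^*(E)$ is given by $1$, $dx$, $dy$ and the point class
$\pt = dx \wedge dy$. For $h, n \ge 1$ and homogeneous classes
$\gamma_j \in H^*(E)$, set
\[
 \FF_h(\gamma_1,\ldots,\gamma_n; q) := (-1)^{h-1} \lambda_{h-1}
 \sum_{d \ge 1} \Omega^E_{h,d}(\gamma_1,\ldots,\gamma_n) \, q^d ,
\]
where $\lambda_i = c_i(\ee)$ and $\ee$ is the Hodge bundle. We always write
\[
 k := \frac12 \sum_j \deg \gamma_j .
\]
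By deformation invariance, $\FF_h$ is invariant under $SL_2(\zz)$ acting on
$H^1(E)$, hence under its Zariski closure $SL_2(\cc)$. So on basis elements it
vanishes unless $dx$ and $dy$ occur equally often. In particular it vanishes
unless $k$ is an integer.

Let $V_{h,k} \subset q\,\cc[[q]]$ be the span of the series
\begin{equation} \label{e:f}
 f(q) = \int_{\mbar_{h,n}} \psi_1^{a_1} \cdots \psi_n^{a_n} \,
 \FF_h(\gamma_1,\ldots,\gamma_n; q)
\end{equation}
with the given $h$ and $k$. It is spanned by series with rational coefficients.
The virtual dimension of $\mbar_{h,n}(E,d)$ is $2h-2+n$, so \eqref{e:f}
vanishes unless
\begin{equation} \label{e:dim}
 \sum_j \Big( a_j + \frac12 \deg \gamma_j - 1 \Big) = h-1 .
\end{equation}

We need two known results. Write
\[
 D = q \frac{d}{dq}, \qquad
 G_\ell(q) = \sum_{d \ge 1} \sigma_{\ell-1}(d) \, q^d, \qquad
 \sigma_s(d) = \sum_{e | d} e^s .
\]
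Thus $G_\ell$ is the Eisenstein series of weight $\ell$ without its constant
term.

\begin{theorem} \cite[Theorem~2 and Corollary~1]{OP1} \label{t:qmod}
Every element of $V_{h,k}$ becomes, after adding a constant, a quasimodular
form for $SL_2(\zz)$ of weight $2h-2+2k$.
\end{theorem}

\begin{theorem} \cite{Pi}, \cite[Section~6]{OP2} \label{t:pixton}
For $g \ge 1$,
\[
 \int_{\mbar_{g,1}} \psi_1^{g-1} \FF_g(\pt; q) = c_g \, G_{2g}(q), \qquad
 c_g = \frac{(-1)^{g-1}}{4^{g-1} (2g-1)!!} .
\]
\end{theorem}

In \cite{OP2} the constant is expressed through
$\int_{\mbar_{g,1}} \psi_1^{g-1} \lambda_g \lambda_{g-1}$, which equals
$|B_{2g}| / (2^{2g} g \, (2g-1)!!)$ by \cite{Fa}. The proof of the Main Theorem
uses only that $c_g \ne 0$.

\section{Elliptic surfaces with multiple fibers} \label{s:surface}

\subsection{Construction}

Fix integers $m_1, \ldots, m_r \ge 2$ with
\begin{equation} \label{e:sum}
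 \frac{1}{m_1} + \cdots + \frac{1}{m_r} \in \zz .
\end{equation}
Let $\Gamma_i = \frac{1}{m_i}\zz/\zz \subset E$, and let $\Gamma \subset E$ be
the finite group generated by the $\Gamma_i$. Take a curve $B$ of genus one and
distinct points $b_1, \ldots, b_r \in B$. Let $B^\circ$ be their complement and
$\delta_i \in H_1(B^\circ,\zz)$ the class of a small positive loop around
$b_i$. The $\delta_i$ generate a direct summand, with the single relation
$\sum \delta_i = 0$. By \eqref{e:sum} there is a surjection
$H_1(B^\circ,\zz) \to \Gamma$ sending $\delta_i$ to $1/m_i$. It defines a
connected branched Galois cover $C \to B$ with group $\Gamma$. The points over
$b_i$ have stabilizer $\Gamma_i$, and a lift of $\delta_i$ which starts at $c$
ends at $(1/m_i) \cdot c$.

The diagonal action of $\Gamma$ on $E \times C$ is free, so
\[
 S := (E \times C)/\Gamma
\]
is a smooth projective surface. It contains no rational curve. The projection
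$\pi : S \to B$ has fiber $E$ over each point of $B^\circ$, and we denote the
class of this fiber by $F$. The fiber over $b_i$ is $m_i F_i$, where
$F_i = E/\Gamma_i$. We normalize the ample class $\omega \in H^2(S,\qq)$ by
$\omega \cdot F = 1$.

For $\gamma \in H^*(S)$, let $\bar\gamma \in H^*(E)$ be its pull-back under
$E \times \{c\} \to S$. It does not depend on $c \in C$. For example,
$\bar\omega = \pt$.

\subsection{Characters}

\begin{lemma} \label{l:char}
Let $\zeta_1, \ldots, \zeta_r \in \cc^*$ satisfy
\begin{equation} \label{e:prod}
 \zeta_i^{m_i} = 1, \qquad \zeta_1 \cdots \zeta_r = 1 .
\end{equation}
There is a character $\chi$ of $H_2(S,\zz)$ with $\chi(F_i) = \zeta_i$ and
$\chi(F) = 1$.
\end{lemma}

\begin{proof}
Choose a character of $H_1(B^\circ,\zz)$ with $\delta_i \mapsto \zeta_i$ and
pull it back to $S^\circ = \pi^{-1}(B^\circ)$. The map
$H_1(S^\circ,\zz) \to H_1(S,\zz)$ is onto, and its kernel is generated by the
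meridians of the $F_i$. These project to $m_i \delta_i$. So the character
descends to a class $v \in H^1(S,\cc^*)$. Let $u \in H^1(S,\zz)$ be the class
of the map $S \to \mathbb{R}/\zz$ given by the coordinate $y$.

The paths from $0$ to $1/m_i$ and from $0$ to $\sqrt{-1}$ give an oriented
basis $e_1, e_2$ of $H_1(F_i,\zz)$, with $u(e_1) = 0$ and $u(e_2) = 1$. In $S$
the loop $e_1$ is homotopic to the image of the path $t \mapsto (t/m_i, c(t))$,
where $c(t)$ is a lift of $\delta_i$. Hence $v(e_1) = \zeta_i$. The class
$\chi = v \cup u \in H^2(S,\cc^*)$ therefore takes the value
\[
 v(e_1)^{u(e_2)} \, v(e_2)^{-u(e_1)} = \zeta_i
\]
on $F_i$. Finally $\chi(F) = \chi(F_i)^{m_i} = 1$.
\end{proof}

\subsection{Gromov--Witten classes}

\begin{theorem} \label{t:surface}
Let $h, n \ge 1$, let $\gamma_1, \ldots, \gamma_n \in H^*(S)$ be homogeneous of
total degree $2k$, and put
$\FF(q) = \FF_h(\bar\gamma_1,\ldots,\bar\gamma_n; q)$. Then
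\[
 \sum_{\beta \ne 0} \Omega^S_{h,\beta}(\gamma_1,\ldots,\gamma_n) \, Q^\beta
 = \sum_{i=1}^r \Big( m_i^{-k} \FF(Q^{F_i}) - \FF(Q^F) \Big) .
\]
\end{theorem}

\begin{proof}
Let $\eta \ne 0$ be a holomorphic one-form on $B$. The two-form
$dz \wedge \pi^*\eta$ on $S$ vanishes only along the $F_i$. On a surface with a
holomorphic two-form, the virtual class in a class $\beta \ne 0$ is zero unless
some stable map of class $\beta$ has its image in the zero locus of the form
\cite{LP, KL}. So we may assume $\beta \cdot F = 0$. Every stable map
$\phi : \Sigma \to S$ of such a class has its image in one fiber.

Pull back the \'etale cover $E \times C \to S$ by $\phi$. In a proper flat
family of reduced curves the number of connected components is locally
constant. So the condition that $\phi$ lift to $E \times C$ is open and closed,
and the moduli space splits into two parts.

\smallskip
\textbf{Maps which lift.} This part is the quotient by $\Gamma$ of the union
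over $d \ge 1$ of the spaces
\[
 \mbar_{h,n}(E \times C, (d,0)) = \mbar_{h,n}(E,d) \times C .
\]
The quotient map is \'etale of degree $|\Gamma|$ and respects the obstruction
theories, and the class in $S$ is $dF$. The virtual class upstairs is
$[\mbar_{h,n}(E,d)]^{\vir} \times [C]$ capped with
\[
 e(\ee^\vee \boxtimes T_C) =
 (-1)^h \lambda_h + (-1)^{h-1} \lambda_{h-1} \, c_1(T_C) .
\]
For $d \ge 1$ the pull-back of $dz$ is a nowhere vanishing section of $\ee$, so
$\lambda_h = 0$. By the Riemann--Hurwitz formula,
$\deg T_C = -|\Gamma| \sum (1 - 1/m_i)$. The contribution of this part is
therefore
\begin{equation} \label{e:part1}
 - \sum_{i=1}^r \Big( 1 - \frac{1}{m_i} \Big) \FF(Q^F) .
\end{equation}

\smallskip
\textbf{Maps which do not lift.} Such a map factors through some $F_i$ and does
not lift to the cover $E \to F_i$. The normal bundle $N_i$ of $F_i$ is
associated to this cover by a faithful character of $\Gamma_i$. Hence
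$\phi^*N_i$ is a nontrivial line bundle whose $m_i$-th power is trivial. It has
no nonzero section, because the $m_i$-th power of such a section would be a
nonzero constant. Thus
\[
 H^0(\Sigma, \phi^*\mathcal{O}_S(F_i)) = 0 .
\]
This vanishing is an open condition. In any family of maps where it holds, the
equation of $F_i$ pulls back to zero by cohomology and base change. So the maps
to $F_i$ which do not lift form an open and closed substack of the space of
maps to $S$.

Since $T_S|_{F_i} = T_{F_i} \oplus N_i$, the virtual class for the target $S$
on this substack is the virtual class for the target $F_i$ capped with the
Euler class of the rank $h-1$ bundle with fibers $H^1(\Sigma, \phi^*N_i)$. The
bundle $N_i$ deforms to $\mathcal{O}$ inside $\operatorname{Pic}^0(F_i)$. So
the perfect complexes with fibers $R\Gamma(\Sigma,\phi^*N_i)$ and
$R\Gamma(\Sigma,\mathcal{O})$ have the same Chern classes in cohomology, and
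the Euler class is
\[
 c_{h-1}(\ee^\vee) = (-1)^{h-1} \lambda_{h-1} .
\]

We evaluate this class first on the space of \emph{all} nonconstant maps to
$F_i$. Deform $F_i$ to $E$ through the curves $\cc/(t\zz + \zz\sqrt{-1})$. The
class $\gamma|_{F_i}$ pulls back to $\bar\gamma$ under $E \to F_i$, so the
deformation carries it to the image of $\bar\gamma$ under
\[
 1 \mapsto 1, \qquad dx \mapsto dx/m_i, \qquad dy \mapsto dy, \qquad
 \pt \mapsto \pt/m_i .
\]
As $dx$ and $dy$ must occur equally often, the result is
$m_i^{-k} \FF(Q^{F_i})$. From this we subtract the maps which do lift. They
form the quotients of the spaces $\mbar_{h,n}(E,d)$ by $\Gamma_i$ and have
class $dF$. The contribution of the second part is therefore
\begin{equation} \label{e:part2}
 \sum_{i=1}^r \Big( m_i^{-k} \FF(Q^{F_i}) - \frac{1}{m_i} \FF(Q^F) \Big) .
\end{equation}
The theorem is the sum of \eqref{e:part1} and \eqref{e:part2}.
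\end{proof}

\begin{remark*}
Take $h = n = 1$ and $\gamma_1 = \omega$, and remove the insertion by the
divisor equation. The $i$-th summand contributes
$\frac1d \big( \sigma_1(d) - m_i \sigma_1(d/m_i) \big)$ in the class $dF_i$,
where the second term is zero unless $m_i | d$. This is the local invariant of
a multiple fiber found in \cite{LP, Le}.
\end{remark*}

\section{Hecke relations}

\subsection{The operators}

For $m \ge 1$ define $U_m$ on $q\,\cc[[q]]$ by
\[
 U_m \sum_{d \ge 1} c(d) \, q^d := \sum_{d \ge 1} c(md) \, q^d .
\]
Then $U_m U_{m'} = U_{mm'}$ and $U_m D = m D U_m$. For a polynomial $P(X,Y)$
and an integer $k$, put
\[
 P_k := P(2^{1-k} U_2, \, 3^{1-k} U_3) .
\]
These operators satisfy
\begin{equation} \label{e:commute}
 P_k D = D P_{k-1} .
\end{equation}

We want a polynomial for which $P_k$ annihilates $V_{h,k}$ for all $k$. The
next lemma shows that only finitely many $k$ matter.

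\begin{lemma} \label{l:finite}
If $k > h+1$, then $V_{h,k} \subset D V_{h,k-1}$.
\end{lemma}

\begin{proof}
Consider a nonzero series \eqref{e:f} with all $\gamma_j$ among
$1, dx, dy, \pt$. We argue by induction on $n$, noting that $n \ge k \ge 3$.

Suppose that neither $\tau_0(1)$ nor $\tau_0(\pt)$ occurs. Every insertion with
$a_j \ge 1$ contributes at least $\frac12 \deg \gamma_j$ to the left side of
\eqref{e:dim}. The remaining insertions are $\tau_0(dx)$ and $\tau_0(dy)$. They
contribute $\frac12 \deg \gamma_j - 1$, and being odd, each occurs at most
once. Hence $h - 1 \ge k - 2$, contrary to the hypothesis.

So the string equation or the divisor equation applies. Both hold in the
presence of $\lambda_{h-1}$, which is compatible with forgetting a marked
point. The string equation writes $f$ as a sum of series with the same $k$ and
$n-1$ insertions. The divisor equation writes $f$ as such a sum plus an element
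of $D V_{h,k-1}$.
\end{proof}

\subsection{Separation of the genera}

\begin{lemma} \label{l:separate}
Let $N \ge g \ge 2$. There is a polynomial $P \in \zz[X,Y]$ such that
\begin{enumerate}
\item[(a)] $P_k V_{h,k} = 0$ for all $k$ and all $h \ne g$ with
$1 \le h \le N$;
\item[(b)] the coefficient of $q$ in $P_1 G_{2g}$ is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition (a) is a system of linear equations over $\qq$ in the
coefficients of $P$, and (b) is the nonvanishing of a rational linear form. So
it is enough to find $P$ with complex coefficients. By Lemma~\ref{l:finite} and
\eqref{e:commute}, it is enough to check (a) for $0 \le k \le h+1$.

Modulo constants, the quasimodular forms of a given weight are spanned by
finitely many series $D^j \varphi$ of that weight, where $\varphi$ is either
$G_\ell$ with $\ell \ge 2$ even, or a normalized cuspidal Hecke eigenform of
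some weight $\ell$ \cite{KZ}. By Theorem~\ref{t:qmod} we have to arrange
$P_k D^j \varphi = 0$ for finitely many data $(h,k,j,\varphi)$, with
\[
 \ell + 2j = 2h - 2 + 2k, \qquad h \ne g .
\]

Fix one of them and put $s = j+1-k$, so that $\ell = 2h - 2s$. For a prime $p$
the coefficients of $\varphi$ satisfy
$c(p^2 d) = c(p) c(pd) - p^{\ell-1} c(d)$. Hence $D^j \varphi$ is annihilated
by $R_p(p^{1-k} U_p)$, where
\[
 R_p(T) = T^2 - p^s c(p) \, T + p^{2h-1} .
\]
Put $\xi = 2^{2g-1}$ and $\upsilon = 3^{2g-1}$. We claim that
\begin{equation} \label{e:claim}
 R_2(\xi) \ne 0 \quad \text{or} \quad R_3(1) \ne 0 .
\end{equation}
If $\varphi$ is cuspidal, the roots of $R_3$ have absolute value $3^{h-1/2}$ by
Deligne's theorem \cite{De}, so $R_3(1) \ne 0$. If $\varphi = G_\ell$, the
roots of $R_p$ are $p^s$ and $p^{2h-1-s}$. The failure of \eqref{e:claim} would
then give
\[
 \{ s, \, 2h-1-s \} = \{ 2g-1, \, 0 \} ,
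\]
and comparing sums gives $h = g$. This proves the claim.

For each datum choose one of the polynomials $R_2(X)$, $R_3(Y)$ which does not
vanish at $(X,Y) = (\xi,1)$. Let $P$ be the product of all of them and of
$(X-1)(Y-\upsilon)$. Then (a) holds, and $P(\xi,1) \ne 0$.

The coefficient of $q$ in $U_2^a U_3^b G_{2g}$ is
\[
 \sigma_{2g-1}(2^a 3^b) =
 \frac{(\xi^{a+1} - 1)(\upsilon^{b+1} - 1)}{(\xi-1)(\upsilon-1)} .
\]
So the coefficient of $q$ in $P_1 G_{2g}$ is
\[
 \frac{\xi\upsilon P(\xi,\upsilon) - \xi P(\xi,1) - \upsilon P(1,\upsilon)
 + P(1,1)}{(\xi-1)(\upsilon-1)} .
\]
Only the second term of the numerator is nonzero, which proves (b).
\end{proof}

\section{Failure of reconstruction}

\subsection{From polynomials to surfaces}

Let $P = \sum p_{ab} X^a Y^b$ be a nonzero polynomial with integer
coefficients. We attach to it a list of multiplicities $m_i$ and two lists of
roots of unity $\zeta_i^\pm$.

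A \emph{block of size $m$} consists of $m$ fibers of multiplicity $2m$. To give
it the \emph{sign} $\epsilon = \pm 1$ is to assign to its fibers the $m$
solutions of $\zeta^m = \epsilon$. For each $(a,b)$ take $|p_{ab}|$ blocks of
size $2^a 3^b$. Give them the sign of $p_{ab}$ in the list $\zeta^+$, and the
opposite sign in the list $\zeta^-$.

Call $P$ \emph{admissible} if \eqref{e:sum} holds and both lists satisfy
\eqref{e:prod}. Each block contributes $1/2$ to $\sum 1/m_i$ and a factor
$\pm 1$ to $\prod \zeta_i$. So $P$ is admissible whenever all its coefficients
are even. For admissible $P$, Section~\ref{s:surface} provides a surface $S$
and two characters $\chi_\pm$. We write $q = Q^{[F]}$, so that
$Q^{[F_i]} = q^{1/m_i}$.

\begin{lemma} \label{l:difference}
Let $P$ be admissible, let $h, n \ge 1$, and let
$\gamma_1, \ldots, \gamma_n \in H^*(S)$ be homogeneous of total degree $2k$.
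Let $f$ be the series \eqref{e:f} formed with the classes $\bar\gamma_j$. Then
\[
 \Big\la \prod \tau_{a_j}(\gamma_j) \Big\ra_h^{\chi_+}
 - \Big\la \prod \tau_{a_j}(\gamma_j) \Big\ra_h^{\chi_-}
 = \frac{(P_k f)(q^{1/2}) - (P_k f)(-q^{1/2})}{2^k} .
\]
If $2k$ is odd, the left side is zero.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:surface}. If $2k$ is odd then $f = 0$. In general the
terms with $\beta = 0$ and the terms $f(Q^F)$ are the same for both characters.
A block of size $m$ and sign $\epsilon$ contributes in addition
\[
 (2m)^{-k} \sum_{\zeta^m = \epsilon} f(\zeta q^{1/2m})
 = 2^{-k} \, (m^{1-k} U_m f)(\epsilon q^{1/2}) .
\]
Now sum over the blocks.
\end{proof}

Before using the lemma we dispose of some correlators which agree for every
admissible $P$, or which reduce to others.
\begin{itemize}
\item In genus zero only $\beta = 0$ contributes, so the twisted correlators
agree.
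\item Since $\bar\gamma_j = 0$ when $\deg \gamma_j > 2$, equation \eqref{e:dim}
shows that $f = 0$ when the level is at most $h-2$. So these correlators agree.
They include the primary correlators of every genus $h \ge 2$.
\item For $\beta \ne 0$, the invariant with no insertion is
$\la \tau_0(\omega) \ra_{h,\beta}$ divided by $\omega \cdot \beta$. So the case
$n = 0$ follows from the case $n = 1$.
\end{itemize}

\subsection{Proof of the Main Theorem}

\subsubsection{Part (1)}
Take $P = X - 3$. The lists are
\begin{align*}
 (m_i) &= (4,\,4,\,2,\,2,\,2), \\
 (\zeta_i^+) &= (1,\,-1,\,-1,\,-1,\,-1), \\
 (\zeta_i^-) &= (\sqrt{-1},\,-\sqrt{-1},\,1,\,1,\,1) .
\end{align*}
Here $\sum 1/m_i = 2$ and both products are equal to one, so $P$ is admissible.
For odd $d$ we have
\[
 \sigma_s(2d) - 3 \sigma_s(d) = (2^s - 2) \, \sigma_s(d) .
\]
Lemma~\ref{l:difference} and Theorem~\ref{t:pixton} give, for every $g \ge 1$,
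\[
 \la \tau_{g-1}(\omega) \ra_g^{\chi_+} - \la \tau_{g-1}(\omega) \ra_g^{\chi_-}
 = c_g \, (2^{2g-1} - 2) \sum_{d \text{ odd}} \sigma_{2g-1}(d) \, q^{d/2} .
\]
This is nonzero for $g \ge 2$. In genus two it begins with
$-\frac12 q^{1/2}$.

It remains to compare the primary correlators of genus one. By \eqref{e:dim},
the series $f$ vanishes unless every $\bar\gamma_j$ is a multiple of $\pt$. In
that case $k = n$, and $f$ is a multiple of $D^{n-1} G_2$ by the divisor
equation. By \eqref{e:commute}, $P_n f$ is a multiple of $D^{n-1} P_1 G_2$.
This series contains no odd power of $q$, since $\sigma_1(2d) = 3\sigma_1(d)$
for odd $d$. So the correlators agree by Lemma~\ref{l:difference}.

\subsubsection{Part (2)}
Take twice the polynomial of Lemma~\ref{l:separate}. It is admissible. By (a)
and Lemma~\ref{l:difference}, all twisted correlators of genus $h \ne g$,
$1 \le h \le N$, agree. These include the primary correlators of genus one. The
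other required equalities were noted after Lemma~\ref{l:difference}. Finally,
by Theorem~\ref{t:pixton} the coefficient of $q^{1/2}$ in
\[
 \la \tau_{g-1}(\omega) \ra_g^{\chi_+} - \la \tau_{g-1}(\omega) \ra_g^{\chi_-}
\]
is $c_g$ times the coefficient of $q$ in $P_1 G_{2g}$. It is nonzero by (b).
\qed

\subsection{Relations on the moduli space of curves} \label{s:axioms}

One might still hope that relations on $\mbar_{g,n}$ determine the descendents
implicitly, without giving a formula, once all classes in $H_2(X,\zz)$ are kept
apart. Theorem~\ref{t:surface} excludes this as well. The argument is a
deformation of the kind used in \cite{PZ}.

\begin{lemma}
Let $S$ be a surface as in Section~\ref{s:surface}, let $g \ge 2$, and let
$t \in \qq$. Multiply the classes $\Omega^S_{g,\beta}$ with $\beta \ne 0$ by
$t$, and leave all other Gromov--Witten classes unchanged. The new classes
satisfy the symmetry, dimension, unit, divisor, splitting and genus reduction
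axioms. They have the same primary invariants as $S$ in every genus and class.
For $t \ne 1$ they give a different $\la \tau_{g-1}(\omega) \ra_g$.
\end{lemma}

\begin{proof}
The first four axioms are linear in the classes of a fixed genus $h \ge 1$ and
a fixed $\beta$. So is the splitting axiom along a divisor of curves with a
rational tail, because the tail has class zero. We show that for $\beta \ne 0$
every term in the remaining splitting and genus reduction formulas is zero.
These axioms then read $0=0$ before and after the change.

By Theorem~\ref{t:surface}, a class with $\beta \ne 0$ depends on an insertion
$\gamma$ only through $\bar\gamma$. Two distinct fibers are disjoint, so the
class of the diagonal of $S$ restricts to zero on $E \times E$. This disposes
of the genus reduction term and of the splittings into two nonzero classes. In
any other splitting, one side has class zero and genus $h' \ge 1$. The diagonal
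restricts on $E \times S$ to the graph of the inclusion of a fiber. So this
side contributes the factor $e(\ee^\vee \boxtimes T_S)$ restricted to that
fiber. There $T_S$ is trivial, and the factor is $\lambda_{h'}^2 = 0$ by
Mumford's relation.

The genus $g$ primary invariants with $\beta \ne 0$ vanish by \eqref{e:dim}, so
they do not change. On the other hand, if $m_i$ is the largest multiplicity,
Theorems~\ref{t:pixton} and \ref{t:surface} show that
$\la \tau_{g-1}(\omega) \ra_{g,F_i}$ is a positive multiple of $c_g$.
\end{proof}

The equations induced by tautological relations are consequences of these
axioms. Hence neither the relation of \cite{BP} nor any further tautological
relation determines the genus two descendents of $S$ from its primary
invariants.

\end{document}
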